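# A short proof of the Ng–Schauenburg formula for higher Frobenius–Schur indicators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng and Schauenburg proved that the $n$-th Frobenius–Schur indicator of a module over a semisimple quasi-Hopf algebra is the value of its character at an explicit element $\mu_n$, which is central and gauge invariant. We derive their theorem from one identity, proved by a partial trace computation. Three substitutions in this identity give their two formulas for $\mu_n$ and a shorter formula that does not involve the antipode. Gauge invariance follows from the shorter formula by cancellation.

## 1. The theorem

We use the conventions of [NS2]. Let $(H,\Delta,\varepsilon,\phi,\alpha,\beta,S)$ be a finite-dimensional semisimple quasi-Hopf algebra over $\mathbb C$. All modules are finite-dimensional. Suppressing sums, write $\phi=\phi^1\otimes\phi^2\otimes\phi^3$ and $\phi^{-1}=\bar\phi^1\otimes\bar\phi^2\otimes\bar\phi^3$. The map $S$ is an anti-automorphism, and the axioms include

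$$
\phi^1\beta S(\phi^2)\alpha\phi^3=1=S(\bar\phi^1)\alpha\bar\phi^2\beta S(\bar\phi^3). \tag{1}
$$

Let $\Lambda$ be the normalized integral, that is, the central primitive idempotent with $\varepsilon(\Lambda)=1$. It satisfies $h\Lambda=\Lambda h=\varepsilon(h)\Lambda$ and projects every module $M$ onto its invariants $M^H=\operatorname{Hom}_H(\mathbb C,M)$. Write $m(h_1\otimes\cdots\otimes h_r)=h_1\cdots h_r$.

**Tensor powers.** Put $D_0=\varepsilon$ and $\phi_1=1$. For $r\ge1$ put

$$
D_r=(\mathrm{id}\otimes D_{r-1})\Delta,\qquad D'_r=(D_{r-1}\otimes\mathrm{id})\Delta,
$$

$$
\phi_{r+1}=(1\otimes\phi_r)\bigl(\phi^1\otimes D_{r-1}(\phi^2)\otimes\phi^3\bigr).
$$

Thus $H$ acts on $V^{\otimes r}=V\otimes V^{\otimes(r-1)}$ through $D_r$, which is denoted $\Delta^{(r)}$ in [NS2]. The element $\phi_r$ acts as the reassociation $V^{\otimes(r-1)}\otimes V\to V^{\otimes r}$. This map is a composite of associators, so it is $H$-linear:

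$$
\phi_rD'_r(h)=D_r(h)\phi_r. \tag{2}
$$

**Duals.** The module $V^\vee$ is the dual space with action $(h\xi)(v)=\xi(S(h)v)$, and $g^\vee$ denotes the transpose of a map $g$. Evaluation and coevaluation are

$$
\mathrm{ev}_V(\xi\otimes v)=\xi(\alpha v),\qquad \mathrm{db}_V=\sum_a\beta e_a\otimes e^a,
$$

where $(e_a)$ and $(e^a)$ are dual bases. As in every rigid monoidal category [EGNO, Proposition 2.10.8], the following maps are bijections:

$$
\begin{aligned}
\operatorname{Hom}_H(V^\vee,W)&\to (V\otimes W)^H,& g&\mapsto(\mathrm{id}\otimes g)\,\mathrm{db}_V,\\
\operatorname{Hom}_H(W,V^\vee)&\to\operatorname{Hom}_H(W\otimes V,\mathbb C),& k&\mapsto\mathrm{ev}_V(k\otimes\mathrm{id}).
\end{aligned}\tag{3}
$$

**Indicators.** These are defined using the canonical spherical structure $j_V\colon V\to V^{\vee\vee}$ of [ENO, Propositions 8.23 and 8.24]. It is the unique pivotal structure for which the left and right dimensions of each simple module equal its ordinary dimension. We use only that $j$ is a natural isomorphism and that

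$$
\mathrm{ev}_V(\mathrm{id}\otimes j_V^{-1})\,\mathrm{db}_{V^\vee}=\dim V\qquad(V\text{ simple}). \tag{4}
$$

The rotation $E\colon(V\otimes W)^H\to(W\otimes V)^H$ is defined, through the first bijection in (3), by

$$
E\bigl((\mathrm{id}\otimes g)\,\mathrm{db}_V\bigr)=(\mathrm{id}\otimes j_V^{-1}g^\vee)\,\mathrm{db}_W. \tag{5}
$$

For $n\geq1$ and $W=V^{\otimes(n-1)}$, the indicator $\nu_n(V)$ is the trace of $t\mapsto\phi_nE(t)$ on $(V\otimes W)^H$.

**The element $\mu_n$.** Following Drinfeld [D] and Hausser–Nill [HN], put

$$
\begin{aligned}
q_R&=\phi^1\otimes S^{-1}(\alpha\phi^3)\phi^2,& p_R&=\bar\phi^1\otimes\bar\phi^2\beta S(\bar\phi^3),\\
q_L&=S(\bar\phi^1)\alpha\bar\phi^2\otimes\bar\phi^3,& p_L&=\phi^2S^{-1}(\phi^1\beta)\otimes\phi^3.
\end{aligned}
$$

With $q=q_R$ and $p=p_L$, define

$$
\mu_n=\mu_n(H)=m\Bigl(\bigl(q^1\otimes D_{n-1}(q^2)\bigr)\,D_n(\Lambda)\,\phi_n\,\bigl(D_{n-1}(p^1)\otimes p^2\bigr)\Bigr). \tag{6}
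$$

**Gauge transformations.** A gauge transformation is an invertible $F\in H\otimes H$ with $(\varepsilon\otimes\mathrm{id})(F)=1=(\mathrm{id}\otimes\varepsilon)(F)$. The twist $H^F$ has the same algebra and counit as $H$, with $\Delta^F(h)=F\Delta(h)F^{-1}$ and

$$
\phi^F=(1\otimes F)\,(\mathrm{id}\otimes\Delta)(F)\,\phi\,(\Delta\otimes\mathrm{id})(F^{-1})\,(F^{-1}\otimes1). \tag{7}
$$

**Theorem 1** (Ng–Schauenburg [NS2, Theorem 4.1 and Proposition 4.5]). *Let $n\ge1$.*

*(a) The element $\mu_n$ is central. Formula (6) gives the same element for all $q\in\{q_R,q_L\}$ and $p\in\{p_R,p_L\}$.*

*(b) For every module $V$ with character $\chi_V$, we have $\nu_n(V)=\chi_V(\mu_n)$.*

*(c) We have $\mu_n\beta\alpha=\beta\alpha\mu_n=m(D_n(\Lambda)\phi_n)$. In particular, if $\alpha$ and $\beta$ are invertible, then*

$$
\mu_n=m(D_n(\Lambda)\phi_n)(\beta\alpha)^{-1}=(\beta\alpha)^{-1}m(D_n(\Lambda)\phi_n).
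$$

*(d) For every gauge transformation $F$, we have $\mu_n(H^F)=\mu_n(H)$. More generally, if $K$ is a quasi-Hopf algebra and $\sigma\colon K\to H^F$ is an isomorphism of quasi-bialgebras, then $\sigma(\mu_n(K))=\mu_n(H)$.*

## 2. Earlier proofs and what is new

For Hopf algebras, the character formula is due to Linchenko and Montgomery [LM] for $n=2$, and to Kashina, Sommerhäuser and Zhu [KSZ] for all $n$. Wang, Liu and Li [WLL, §3] give a direct computation of centrality and twist invariance in the Hopf case.

For quasi-Hopf algebras, the case $n=2$ is due to Mason and Ng [MN]. Schauenburg [Sch] gave a shorter proof of their character formula by computing $E$ explicitly. His expression for $E$ holds for any two modules, so it can also be used for larger $n$. It does not address centrality, (c) or (d).

The only proof of the whole of Theorem 1 that I know is the one in [NS2]. Besides the definitions, it uses:

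1. the construction of Frobenius–Schur endomorphisms in semisimple rigid categories [NS1, §7];
2. the theorem that their pivotal traces are the indicators [NS1, Theorem 7.6], whose proof uses the strictification of pivotal categories and the invariance of $E$ under pivotal functors [NS1, §§2 and 4];
3. the preservation of these endomorphisms by tensor equivalences [NS1, Lemma 7.3];
4. the integral identities of [MN, Lemma 3.1], which rest on the Hausser–Nill relations among $p$, $q$ and $\Delta$.

The proof below uses none of these. Its only outside inputs are (3) and (4), which describe the duality and the pivotal structure used to define $\nu_n$. Along the way it proves two further identities.

**Theorem 2.** *For all $n\ge1$ and $b\in H$,*

$$
m\Bigl(\bigl(1\otimes D_{n-1}(b)\bigr)D_n(\Lambda)\phi_n\Bigr)=\mu_n\,\beta S(b)\alpha, \tag{A}
$$

$$
\mu_n=m\Bigl(\phi_{n+1}\bigl(D_n(\Lambda)\otimes1\bigr)\Bigr). \tag{B}
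$$

Formula (B) contains none of $S$, $\alpha$, $\beta$, and needs no invertibility hypothesis. For $n=2$ it reads

$$
\mu_2=\phi^1\Lambda_{(1)}\phi^2\Lambda_{(2)}\phi^3.
$$

I have not found (A) or (B) stated for quasi-Hopf algebras in the literature. They can also be deduced from Theorem 1 and [MN, Lemma 3.1]. What is new here is a direct proof of (A) and the derivation of the whole theorem from it.

Two ideas are borrowed. Computing the trace of a rotation by inserting $\Lambda$ and contracting tensor factors goes back to [KSZ] and [Sch]. The map $b\mapsto\beta S(b)\alpha$ is the *preantipode* of Ardizzoni–Pavarin [AP] and Saracco [Sa], although we need no results about it.

## 3. Three elementary facts

**Sliding.** For $G\in H^{\otimes r}$ and $Y\in H^{\otimes(r+1)}$,

$$
m\bigl((1\otimes G)Y\bigr)=m\bigl(Y(G\otimes1)\bigr). \tag{8}
$$

Indeed, on pure tensors both sides equal $y_0g_1y_1\cdots g_ry_r$. This observation also appears in [NS2].

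**Contraction.** Let $W=V^{\otimes(n-1)}$, and regard $Y\in H^{\otimes n}$ as a linear map $W\otimes V\to V\otimes W$. Suppose that $Y(x)=\sum_l s_l(x)\,v_l\otimes w_l$ for some linear forms $s_l$ on $W\otimes V$. Then

$$
m(Y)v=\sum_l s_l(w_l\otimes v)\,v_l. \tag{9}
$$

To see this, note that the right side is the partial trace $\sum_c(\mathrm{id}\otimes z^c)\,Y(z_c\otimes v)$, where $(z_c)$ and $(z^c)$ are dual bases for $W$. This expression is linear in $Y$. For $Y=y_1\otimes\cdots\otimes y_n$ and a product basis, it equals

$$
\sum_{a_1,\dots,a_{n-1}}y_1e_{a_1}\;e^{a_1}(y_2e_{a_2})\cdots e^{a_{n-1}}(y_nv)=y_1y_2\cdots y_nv.
$$

**The pivotal trace is the ordinary trace.** This is standard, but we include the proof. A module map $g\colon U\to V$ commutes with $\alpha$ and $\beta$, so

$$
(\mathrm{id}\otimes g^\vee)\,\mathrm{db}_V=(g\otimes\mathrm{id})\,\mathrm{db}_U,\qquad \mathrm{ev}_U(g^\vee\otimes\mathrm{id})=\mathrm{ev}_V(\mathrm{id}\otimes g). \tag{10}
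$$

We claim that, for every $u\in\operatorname{End}_H(V)$,

$$
\tau_V(u):=\mathrm{ev}_V(u^\vee\otimes j_V^{-1})\,\mathrm{db}_{V^\vee}=\operatorname{Tr}u. \tag{11}
$$

For simple $V$, this follows from (4) and Schur's lemma. For module maps $g\colon U\to V$ and $k\colon V\to U$, equation (10) and the naturality of $j$ give

$$
\tau_V(gk)=\mathrm{ev}_U(g^\vee\otimes j_U^{-1}k^{\vee\vee})\,\mathrm{db}_{V^\vee}=\tau_U(kg).
$$

Decompose $V$ into simple modules $V_c$, with inclusions $\iota_c$ and projections $\pi_c$. Then $\tau_V(u)=\sum_c\tau_{V_c}(\pi_cu\iota_c)=\operatorname{Tr}u$.

## 4. The key lemma

Fix $n\ge1$ and put

$$
D=D_{n-1},\qquad L=D_n(\Lambda),\qquad X=L\phi_n,\qquad f(b)=m\bigl((1\otimes D(b))X\bigr).
$$

Thus $f(b)$ is the left side of (A).

**Lemma.** *For every module $V$ there is $u\in\operatorname{End}_H(V)$ such that*

$$
\nu_n(V)=\operatorname{Tr}u\qquad\text{and}\qquad f(b)v=u\bigl(\beta S(b)\alpha v\bigr)\quad(b\in H,\ v\in V).
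$$

*Proof.* Let $W=V^{\otimes(n-1)}$. The map $X\colon W\otimes V\to V\otimes W$ is reassociation followed by projection onto the invariants. Choose a basis $(t_i)$ of $(V\otimes W)^H$. Then

$$
X(x)=\sum_i s_i(x)\,t_i
$$

for module maps $s_i\colon W\otimes V\to\mathbb C$. By (3), there are module maps $g_i\colon V^\vee\to W$ and $k_i\colon W\to V^\vee$ with

$$
t_i=(\mathrm{id}\otimes g_i)\,\mathrm{db}_V,\qquad s_i=\mathrm{ev}_V(k_i\otimes\mathrm{id}).
$$

Define $u\colon V\to V$ by

$$
u^\vee=\sum_i k_ig_i.
$$

Since $u^\vee$ is $H$-linear and $S$ is surjective, $u$ is $H$-linear.

*The trace.* By (5) and (10), $E(t_i)=(g_i\otimes j_V^{-1})\,\mathrm{db}_{V^\vee}$. The vector $\phi_nE(t_i)$ is invariant, so it equals $XE(t_i)$. Its $t_i$-coordinate is therefore $s_i(E(t_i))$. Summing over $i$ and using (11), we get

$$
\nu_n(V)=\sum_i s_i(E(t_i))=\sum_i\mathrm{ev}_V(k_ig_i\otimes j_V^{-1})\,\mathrm{db}_{V^\vee}=\operatorname{Tr}u.
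$$

*The partial trace.* The element $(1\otimes D(b))X$ acts as

$$
x\longmapsto\sum_{i,a}s_i(x)\;\beta e_a\otimes b\,g_i(e^a).
$$

Since each $k_i$ is $H$-linear,

$$
\sum_i s_i\bigl(b\,g_i(e^a)\otimes v\bigr)=\bigl(b\,u^\vee(e^a)\bigr)(\alpha v)=e^a\bigl(u(S(b)\alpha v)\bigr).
$$

Hence (9) gives

$$
f(b)v=\sum_a e^a\bigl(u(S(b)\alpha v)\bigr)\,\beta e_a=\beta\,u\bigl(S(b)\alpha v\bigr)=u\bigl(\beta S(b)\alpha v\bigr).\qquad\square
$$

## 5. Proof of the theorems

### Parts (a) and (b), and identity (A)

For either choice of $q$ and either choice of $p$, the axioms (1) say exactly that

$$
q^1\beta S(q^2)=1,\qquad S(p^1)\alpha p^2=1.
$$

Slide the factor $D(p^1)$ in (6) to the left, using (8). The right side of (6) becomes $q^1f(p^1q^2)p^2$. By the Lemma, this element acts on $V$ as

$$
v\longmapsto u\bigl(q^1\beta S(q^2)\,S(p^1)\alpha p^2\,v\bigr)=u(v).
$$

So $\mu_n$ acts on $V$ as $u$, and $\chi_V(\mu_n)=\operatorname{Tr}u=\nu_n(V)$. This proves (b).

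Now let $V$ be the regular module $H$. All four versions of (6) equal $u(1)$, and

$$
\mu_nh=u(h)=hu(1)=h\mu_n.
$$

This proves (a). Taking $v=1$ in the Lemma gives $f(b)=\mu_n\beta S(b)\alpha$, which is (A).

### Part (c)

Put $b=1$ in (A), and use that $\mu_n$ is central.

### Identity (B)

Expand $\phi_{n+1}$ and slide its factor $1\otimes\phi_n$ to the right, using (8). Then (A), centrality and (1) give

$$
\begin{aligned}
m\bigl(\phi_{n+1}(L\otimes1)\bigr)
&=m\bigl((\phi^1\otimes D(\phi^2)\otimes\phi^3)(X\otimes1)\bigr)\\
&=\phi^1f(\phi^2)\phi^3
=\mu_n\,\phi^1\beta S(\phi^2)\alpha\phi^3=\mu_n.
\end{aligned}
$$

### Part (d)

By (B), $\mu_n$ depends only on the quasi-bialgebra structure, so isomorphisms of quasi-bialgebras preserve it. It remains to compare $H^F$ with $H$. They have the same $\Lambda$.

We first record how $D_r$ and $\phi_r$ change under twisting. Put $F_0=1\in\mathbb C$ and

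$$
F_{r+1}=(1\otimes F_r)\,(\mathrm{id}\otimes D_r)(F),\qquad G_{r+1}=(F_r\otimes1)\,(D_r\otimes\mathrm{id})(F).
$$

Then

$$
D_r^F(h)=F_rD_r(h)F_r^{-1},\qquad \phi_r^F=F_r\phi_rG_r^{-1}. \tag{12}
$$

The first formula is immediate by induction. The second holds for $r=1$, since $F_1=G_1=1$. For the inductive step, apply $\mathrm{id}\otimes D^F_{r-1}\otimes\mathrm{id}$ to (7). By the first formula, the result is

$$
(1\otimes G_r)\,(\mathrm{id}\otimes D'_r)(F)\,\bigl(\phi^1\otimes D_{r-1}(\phi^2)\otimes\phi^3\bigr)\,G_{r+1}^{-1}.
$$

Multiplying on the left by $1\otimes\phi_r^F=1\otimes F_r\phi_rG_r^{-1}$ and using (2) gives $\phi_{r+1}^F=F_{r+1}\phi_{r+1}G_{r+1}^{-1}$. This proves (12).

Since $L^2=L$, formulas (B) and (8) give

$$
\mu_n(H)=m(T),\qquad T=(1\otimes L)\,\phi_{n+1}\,(L\otimes1).
$$

The integral absorbs the twist. Indeed, $LD_n(h)=D_n(h)L=\varepsilon(h)L$, so the counit conditions on $F$ give

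$$
(1\otimes L)\,(\mathrm{id}\otimes D_n)(F)=1\otimes L,\qquad (D_n\otimes\mathrm{id})(F^{-1})\,(L\otimes1)=L\otimes1.
$$

By (12), the tensor $T$ formed in $H^F$ is therefore

$$
\begin{aligned}
T^F&=(1\otimes F_nL)\,(\mathrm{id}\otimes D_n)(F)\,\phi_{n+1}\,(D_n\otimes\mathrm{id})(F^{-1})\,(LF_n^{-1}\otimes1)\\
&=(1\otimes F_n)\,T\,(F_n^{-1}\otimes1).
\end{aligned}
$$

By (8), $m(T^F)=m(T)$. Thus $\mu_n(H^F)=\mu_n(H)$, and Theorems 1 and 2 are proved. $\square$

## 6. Remarks

1. The proof treats all $n\ge1$ and all modules, simple or not, at once. The additivity and gauge invariance of $\nu_n$ were not assumed. They follow from (b) and (d).

2. The map $u$ in the Lemma turns out to be the Frobenius–Schur endomorphism of [NS1], since both are the action of $\mu_n$.

3. For a Hopf algebra, (B) is the Sweedler power $\Lambda_{(1)}\cdots\Lambda_{(n)}$ of [KSZ]. For the algebra of functions on a finite group, with associator a normalized 3-cocycle $\omega$, formula (B) reads
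$$
\mu_n(x)=\delta_{x^n,1}\prod_{r=1}^{n-1}\omega(x,x^r,x),
$$
in agreement with [NS2, Proposition 7.1].

## References

Numbered results in [NS1], [NS2] and [MN] refer to the arXiv versions.

[AP] A. Ardizzoni and A. Pavarin, *Preantipodes for dual quasi-bialgebras*, Israel J. Math. 192 (2012); arXiv:1012.1956.

[D] V. G. Drinfeld, *Quasi-Hopf algebras*, Leningrad Math. J. 1 (1990), 1419–1457.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, *Tensor Categories*, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

[ENO] P. Etingof, D. Nikshych and V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005), 581–642.

[HN] F. Hausser and F. Nill, *Integral theory for quasi-Hopf algebras*, arXiv:math/9904164.

[KSZ] Y. Kashina, Y. Sommerhäuser and Y. Zhu, *On higher Frobenius–Schur indicators*, Mem. Amer. Math. Soc. 181 (2006), no. 855.

[LM] V. Linchenko and S. Montgomery, *A Frobenius–Schur theorem for Hopf algebras*, Algebr. Represent. Theory 3 (2000), 347–355.

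[MN] G. Mason and S.-H. Ng, *Central invariants and Frobenius–Schur indicators for semisimple quasi-Hopf algebras*, Adv. Math. 190 (2005), 161–195; arXiv:math/0303213.

[NS1] S.-H. Ng and P. Schauenburg, *Higher Frobenius–Schur indicators for pivotal categories*, Contemp. Math. 441 (2007), 63–90; arXiv:math/0503167.

[NS2] S.-H. Ng and P. Schauenburg, *Central invariants and higher indicators for semisimple quasi-Hopf algebras*, Trans. Amer. Math. Soc. 360 (2008), 1839–1860; arXiv:math/0508140.

[Sa] P. Saracco, *On the structure theorem for quasi-Hopf bimodules*, Appl. Categ. Structures 25 (2017); arXiv:1501.06061.

[Sch] P. Schauenburg, *On the Frobenius–Schur indicators for quasi-Hopf algebras*, J. Algebra 282 (2004), 129–139; arXiv:math/0309131.

[WLL] Z. Wang, G. Liu and L. Li, *Invariants from the Sweedler power maps on integrals*, arXiv:2201.10710.
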